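\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ul}{\underline}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{A sharp criterion for the quasi-geostrophic approximation\\ of rotating stratified flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inviscid Boussinesq equations in $\R^3$ with rotation frequency $\Omega$, buoyancy frequency $N$, and arbitrary initial data in $H^s$, $s>5/2$. We prove that the lifespan tends to infinity as $\Omega^2+N^2\to\infty$, with no condition on the ratio $\Omega/N$. For data with a nonzero wave part, the solution approaches the quasi-geostrophic (QG) flow at time $t$ if and only if $|\Omega-N|t\to\infty$. This settles the intermediate regime left open by Jo, Kim and Lee, and extends their non-convergence theorem from a short time interval to every bounded one. When $\Omega-N$ has a finite limit, we identify the asymptotic dynamics: the QG flow carries a wave whose envelope solves a linear equation and conserves its energy. Finally, for comparable $\Omega$ and $N$ and $4\le q<\infty$, the error of the QG approximation in $L^q_tL^\infty_x$ has the exact order $(1+|\Omega-N|)^{-1/q}$.
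\end{abstract}

\section{Introduction}

\subsection{Rotating stratified fluids and their quasi-geostrophic limit}

This paper concerns the Cauchy problem in $\R^3$ for the Boussinesq system
\begin{equation}\label{main}
\left\{\begin{aligned}
\partial_t v+(v\cdot\nabla)v&=-\Omega e_3\times v-\nabla p+N\theta e_3,\\
\partial_t\theta+(v\cdot\nabla)\theta&=-Nv_3,\\
\nabla\cdot v&=0.
\end{aligned}\right.
\end{equation}
Here $v$ is the velocity, $\theta$ the normalized buoyancy, and $p$ the pressure. We write $u=(v,\theta)$ and $u|_{t=0}=u_0=(v_0,\theta_0)$. The constants $\Omega,N\ge0$, not both zero, measure rotation and stratification. Three combinations of them will be used:
\[
\mu=\frac\Omega N\in[0,\infty],\qquad \Lambda=\sqrt{\Omega^2+N^2},\qquad \kappa=|\Omega-N|.
\]

For large $\Lambda$ and $0<\mu<\infty$, the classical reduced model is Charney's QG equation \cite{Charney},
\begin{equation}\label{QG}
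\partial_t\Delta_\mu\psi+\nabla_H^\perp\psi\cdot\nabla_H\Delta_\mu\psi=0,\qquad u\approx\nabla_\mu\psi,
\end{equation}
where $\nabla_H=(\partial_1,\partial_2)$, $\nabla_H^\perp=(-\partial_2,\partial_1)$, $\nabla_\mu=(-\partial_2,\partial_1,0,\mu\partial_3)^\top$ and $\Delta_\mu=\nabla_\mu\cdot\nabla_\mu$. For a field $f$ with four components we set
\[
\ul f=(f_1,f_2,f_3),\qquad B(f,g)=(\ul f\cdot\nabla)g,\qquad P_\mu f=\nabla_\mu\Delta_\mu^{-1}\nabla_\mu\cdot f.
\]
In terms of $u^\mu=\nabla_\mu\psi$, the QG flow associated with $u_0$ is the solution of
\begin{equation}\label{LS}
\partial_tu^\mu+P_\mu B(u^\mu,u^\mu)=0,\qquad u^\mu(0)=P_\mu u_0.
\end{equation}
The projections $P_\mu$ have strong limits $P_0$ and $P_\infty$, so \eqref{LS} also makes sense at the endpoints. For $\mu=0$ it is the two-dimensional Euler equation on each horizontal plane, and $u^\infty=(0,0,0,\theta_0)$. The solution is global for every $\mu\in[0,\infty]$; see Proposition~\ref{propQG}.

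\subsubsection{Aim of the paper}

The waves of the linearized system do not disperse when $\Omega=N$. Jo, Kim and Lee \cite{JKL} showed that this obstructs the QG approximation. For $\Omega=N\to\infty$ and $u_0\in H^6$ with $u_0\ne P_1u_0$, they bounded $\|u-u^1\|_{W^{1,\infty}}$ from below on a short time interval. For fixed $\mu\in(0,\infty)\setminus\{1\}$, $u_0\in H^7$, $4\le q<\infty$ and large $\Lambda$, they obtained
\begin{equation}\label{Cmu}
\|u-u^\mu\|_{L^q(0,T;W^{1,\infty})}^q\le C_\mu\Lambda^{-1}.
\end{equation}
They proved $C_\mu\gtrsim|1-\mu|^{-1}$ near $\mu=1$, but no upper bound. For $\mu\to1$, assuming that the solutions exist on $[0,T]$, they proved convergence if $N/C_\mu\to\infty$ and non-convergence if $\kappa\to0$. The remaining sequences were left as an open question \cite[Section 2.2]{JKL}.

Our aim is to decide the question for every sequence of parameters with $\Lambda\to\infty$, on time intervals of any length, and to describe the flow when the QG approximation fails.

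\subsection{Summary}

The results, stated precisely in Section~\ref{secresults}, are the following.
\begin{itemize}[leftmargin=1.5em]
\item \textbf{The dynamics near $\mu=1$.} For arbitrary $H^s$ data, $s>5/2$, and large $N$, the solution exists on any prescribed time interval. Up to an $L^2$ error $O(N^{-1})$, it is the sum of the QG flow and a wave governed by a linear equation. The estimate is uniform across $\mu=1$ (Theorem~\ref{thmA}).

\item \textbf{A necessary and sufficient condition for convergence.} This is the principal result. Along every sequence with $\Lambda\to\infty$ the lifespan tends to infinity. If the initial wave part is nonzero, the QG approximation holds at time $t$ exactly when $\kappa t\to\infty$. If $\kappa t$ stays bounded, it fails even in the sense of distributions in $x$ (Theorem~\ref{thmB} and Corollary~\ref{corB}).

\item \textbf{Exact convergence rates.} For comparable $\Omega$ and $N$ we give matching upper and lower bounds for the error. In particular, the best constant in \eqref{Cmu} is comparable to $|1-\mu|^{-1}$ (Theorem~\ref{thmC} and Corollary~\ref{corC}).
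\end{itemize}

\subsection{Background}

\subsubsection{Dispersive singular limits}

In the whole space, long-time existence for data with a large wave part is usually deduced from Strichartz estimates. For rotation alone, see Dutrifoy \cite{Dutrifoy}, Koh, Lee and Takada \cite{KLT}, and Takada \cite{Tak16}. For stratification alone, the limit was identified by Widmayer \cite{Widmayer} and justified on arbitrary time intervals by Takada \cite{Tak19}. The three-scale limits $\mu\to0$ and $\mu\to\infty$ were treated by Mu and Schochet \cite{MS} and by Mu and Wei \cite{MW}, and the limits $\mu\to\nu\in(0,\infty)\setminus\{1\}$ in \cite{JKL}. Thus existence and convergence in space-time norms are known, for sufficiently smooth data, when the limiting ratio is not one.

The quantity $\kappa$ has already appeared in linear estimates. Gentil and Tabary \cite{GT} proved an $L^6_{t,x}$ Strichartz estimate whose constant is comparable to $\kappa^{-1/6}$ near $\mu=1$. For a two-dimensional vertical slice model, Del Zotto, Melzi and Xiang \cite{DMX} obtained the decay $(1+\kappa|t|)^{-1/2}$ and used it to extend the lifespan of small solutions with small potential vorticity. Lemma~\ref{lemdisp} below is the three-dimensional counterpart of their decay estimate, and it uses the same polar-coordinate device.

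\subsubsection{Previous works without dispersion}

Bourgeois and Beale \cite{BB} and Iftimie \cite{Iftimie} justified the QG approximation for data whose wave part vanishes in the limit. The long-time result for $\mu=1$ in \cite{JKL} assumes a small wave part, as does Charve's result \cite{Charve} for the viscous system.

On the torus, Embid and Majda \cite{EM} showed that the waves do not affect the averaged slow dynamics. Babin, Mahalov, Nicolaenko and Zhou \cite{BMNZ} found that, in the absence of three-wave resonances, the limit splits into the QG equation and a linear equation for the waves, and they used this splitting on long time intervals. It is well known that there are no such resonances for $1/2<\mu<2$; see \cite{RSS,DMX}.

Theorem~\ref{thmA} is a whole-space form of this splitting. Its proof uses Ertel's potential vorticity \cite{Ertel} and correctors of the kind introduced by Shatah \cite{Shatah} and Schochet \cite{Schochet}. Two features are needed for our purpose. We keep the entire interaction of a wave with the QG flow within one branch, instead of its resonant part only, which makes the estimate uniform in $\mu$. We also use a cancellation in that interaction (Lemma~\ref{lemnull}), which lets us work at the regularity of the local theory.

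\section{Main results}\label{secresults}

Throughout, $s>5/2$ is real, and an \emph{initial datum} is a real field $u_0=(v_0,\theta_0)\in H^s(\R^3)$ with $\nabla\cdot v_0=0$. We say that $u$ \emph{exists on} $[0,T]$ if the unique solution of \eqref{main} belongs to $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. Given a sequence $(\Omega_k,N_k)$, we write $u^{(k)}$, $\mu_k$, $\kappa_k$, and so on, for the corresponding objects.

\subsection{The asymptotic dynamics near $\mu=1$}

The linearized system has the frequencies $0$ and $\pm\omega(\xi)$, where
\[
\omega(\xi)=|\xi|^{-1}\sqrt{N^2(\xi_1^2+\xi_2^2)+\Omega^2\xi_3^2}.
\]
The corresponding projections are $P_\mu$ and $P_\mu^\pm$; see Section~\ref{seclinear}. Let $W$ solve the linear problem
\begin{equation}\label{eqW}
\partial_tW-i\omega(D)W+P_\mu^+\big[B(u^\mu,W)+B(W,u^\mu)\big]=0,\qquad W(0)=P_\mu^+u_0.
\end{equation}
For $\delta\in\R$, let $A$ solve the envelope equation
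\begin{equation}\label{eqA}
\partial_tA-i\delta\,\partial_3^2\Delta^{-1}A+P_1^+\big[B(u^1,A)+B(A,u^1)\big]=0,\qquad A(0)=P_1^+u_0.
\end{equation}
Both solutions are global by Lemma~\ref{lemW}.

\begin{theorem}\label{thmA}
Let $s>5/2$ and $T,K_0>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are constants $R,C>0$, depending only on $s,T,K_0$, with the following property. If $2/3\le\mu\le3/2$, $N\ge R$ and $\|u_0\|_{H^s}\le K_0$, then $u$ exists on $[0,T]$, $\sup_{[0,T]}\|u\|_{H^s}\le C$, and
\begin{equation}\label{expansion}
\sup_{[0,T]}\|u-u^\mu-2\re W\|_{H^\sigma}\le CN^{-1+\sigma/s},\qquad 0\le\sigma<s.
\end{equation}
\item Fix an initial datum, and let $N_k\to\infty$ and $\Omega_k-N_k\to\delta\in\R$. Then, for every $\sigma<s$,
\begin{equation}\label{envelope}
\sup_{[0,T]}\big\|u^{(k)}-u^1-2\re(e^{iN_kt}A)\big\|_{H^\sigma}\to0.
\end{equation}
Moreover, $2\|A(t)\|_{L^2}^2=\|u_0-P_1u_0\|_{L^2}^2$ for all $t\in[0,T]$.
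\end{enumerate}
\end{theorem}

\begin{remark}
If $\Omega=N$, then $W=e^{iNt}A$ with $\delta=0$, so \eqref{envelope} holds with the rate in \eqref{expansion}. The wave part of $u_0$ may be arbitrarily large.
\end{remark}

\subsection{Convergence vs.\ non-convergence: the exact criterion}

The next theorem covers all limiting ratios, including the endpoints.

\begin{theorem}\label{thmB}
Let $s>5/2$ and $T>0$, and fix an initial datum $u_0\in H^s$. Suppose that $\Lambda_k\to\infty$ and $\mu_k\to\nu\in[0,\infty]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all large $k$ the solution $u^{(k)}$ exists on $[0,T]$, with a bound in $C([0,T];H^s)$ independent of $k$. Moreover, uniformly in $t\in[0,T]$,
\begin{equation}\label{L2gap}
\|u^{(k)}(t)-u^\nu(t)\|_{L^2}\to\|u_0-P_\nu u_0\|_{L^2}.
\end{equation}
\item Assume $u_0\ne P_\nu u_0$. For any sequence $t_k\in[0,T]$, the following are equivalent:
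\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Omega_k-N_k|\,t_k\to\infty$;
\item $u^{(k)}(t_k)-u^\nu(t_k)\to0$ in $W^{1,\infty}(\R^3)$;
\item $u^{(k)}(t_k)-u^\nu(t_k)\to0$ in $\mathcal D'(\R^3)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $[0,\infty]$ is compact, part (i) shows that the lifespan tends to infinity as $\Omega^2+N^2\to\infty$ in the whole quadrant $\Omega,N\ge0$. If $u_0=P_\nu u_0$, part (i) and interpolation give $u^{(k)}\to u^\nu$ in $C([0,T];H^\sigma)$ for all $\sigma<s$. So the assumption in (ii) is necessary.
\end{remark}

\begin{corollary}\label{corB}
In the setting of Theorem~\ref{thmB}, let $u_0\ne P_\nu u_0$ and $1\le q<\infty$. Then
\begin{equation}\label{iff}
\|u^{(k)}-u^\nu\|_{L^q(0,T;W^{1,\infty})}\to0\quad\Longleftrightarrow\quad|\Omega_k-N_k|\to\infty.
\end{equation}
If $|\Omega_k-N_k|\to\infty$, convergence also holds in $C([\tau,T];W^{1,\infty})$ for every $\tau\in(0,T)$. If $|\Omega_k-N_k|$ is bounded, then $\nu=1$ and
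\begin{equation}\label{nonconv}
\liminf_{k\to\infty}\ \inf_{t\in[0,T]}\|u^{(k)}(t)-u^1(t)\|_{L^\infty}>0.
\end{equation}
\end{corollary}

\begin{remark}
The equivalence \eqref{iff} closes the gap in \cite[Theorem 2.6]{JKL} and removes its existence hypothesis. Compared with \cite[Theorem 2.1]{JKL}, the bound \eqref{nonconv} allows any $T$ in place of a small one, bounded $\Omega-N$ in place of $\Omega=N$, the norm $L^\infty$ in place of $W^{1,\infty}$, and $s>5/2$ in place of $s\ge6$.
\end{remark}

\subsection{Sharp convergence rates}

\begin{theorem}\label{thmC}
Fix $j\in\{0,1\}$, $s>j+5/2$, $1\le q<\infty$, $M\ge1$ and $T,K_0,\lambda>0$. There are constants $R,C,c>0$, depending only on these numbers, such that the following holds whenever $M^{-1}\le\mu\le M$ and $N\ge R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|u_0\|_{H^s}\le K_0$, then $u$ exists on $[0,T]$ and
\[
\|u-u^\mu\|_{L^q(0,T;W^{j,\infty})}\le C(1+|\Omega-N|)^{-1/\max\{q,4\}}.
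\]
\item If in addition $\|u_0-P_\mu u_0\|_{L^\infty}\ge\lambda$, then
\[
\|u-u^\mu\|_{L^q(0,T;L^\infty)}\ge c(1+|\Omega-N|)^{-1/q}.
\]
\item There is an initial datum, depending on $(\Omega,N)$, with $\|u_0\|_{H^s}\le K_0$ and
\[
\|u-u^\mu\|_{L^q(0,T;L^\infty)}\ge c(1+|\Omega-N|)^{-1/4}.
\]
\end{enumerate}
\end{theorem}

For $q\ge4$, the rate in (i) is therefore attained by every datum with a nonzero wave part. For $q<4$, it is the best rate valid on a ball of $H^s$.

\begin{corollary}\label{corC}
Let $s>7/2$, $4\le q<\infty$, $T>0$, and let $u_0\in H^s$ satisfy $u_0\ne P_1u_0$. There are $R,c,C>0$ such that, for all $\mu\ne1$ sufficiently close to $1$ and all $R'\ge R$,
\[
\frac c{|1-\mu|}\le\sup_{N\ge R',\ \Omega=\mu N}\Lambda\,\|u-u^\mu\|^q_{L^q(0,T;W^{1,\infty})}\le\frac C{|1-\mu|}.
\]
\end{corollary}

\begin{remark}
We claim no rate as $\mu\to0$ or $\mu\to\infty$; for those regimes see \cite{Tak19,MS,MW}. We also do not track the dependence of $R$ on $T$.
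\end{remark}

\section{Preliminaries}

\subsection{Local well-posedness}

We use freely that $H^{s-1}(\R^3)$ is an algebra contained in $L^\infty\cap H^1$, and that $\|\hat f\|_{L^1}\le C\|f\|_{H^{s-1}}$. If $\ul f$ is real and divergence free, the Kato--Ponce commutator estimate \cite{KP} gives, for smooth $g$,
\begin{equation}\label{KP}
|\re\langle B(f,g),g\rangle_{H^s}|\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|\nabla g\|_{L^\infty}\big)\|g\|_{H^s}.
\end{equation}
The linear part of \eqref{main} is bounded and skew-adjoint on $H^s$. Hence the standard local theory applies (see \cite{KP} and \cite[Section 3.1]{JKL}). There is a unique maximal solution, it conserves the $L^2$ norm, it continues as long as its $H^s$ norm stays bounded, and
\begin{equation}\label{energy}
\|u(t)\|_{H^s}\le\|u(0)\|_{H^s}\exp\Big(C_s\int_0^t\|\nabla u\|_{L^\infty}\,\ud\tau\Big),
\end{equation}
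where $C_s$ depends only on $s$. The same statements hold for \eqref{LS}, because $P_\mu$ is an orthogonal projection that commutes with derivatives and produces divergence-free velocities.

Most of our estimates are made under the hypothesis
\begin{equation}\label{H}
u\text{ exists on }[0,T_1]\subset[0,T]\quad\text{and}\quad\sup_{[0,T_1]}\|u\|_{H^s}\le K.
\end{equation}
Their constants never depend on $T_1$. The hypothesis is removed by the following lemma.

\begin{lemma}\label{lemcont}
Let $K_0,\Gamma>0$, $\|u_0\|_{H^s}\le K_0$ and $K=2K_0e^{C_s\Gamma}$. Suppose that $\int_0^{T_1}\|\nabla u\|_{L^\infty}\ud t\le\Gamma$ for every $T_1$ satisfying \eqref{H}. Then \eqref{H} holds with $T_1=T$.
\end{lemma}

\begin{proof}
By the continuation property there is a largest $T_1$ satisfying \eqref{H}. By \eqref{energy}, $\|u(T_1)\|_{H^s}\le K/2$. This contradicts maximality unless $T_1=T$.
\end{proof}

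\subsection{Linear theory}\label{seclinear}

\subsubsection{Diagonalization}

Write $\xi=|\xi|(\sin\phi\cos\vartheta,\sin\phi\sin\vartheta,\cos\phi)$. The divergence-free condition says that $\hat u(\xi)$ lies in the span of the orthonormal vectors
\[
E_1=(-\sin\vartheta,\cos\vartheta,0,0),\quad E_2=(\cos\phi\cos\vartheta,\cos\phi\sin\vartheta,-\sin\phi,0),\quad E_3=(0,0,0,1).
\]
After the Leray projection, the linear part of \eqref{main} is $\partial_t\hat u=L(\xi)\hat u$, where
\[
LE_1=\Omega\cos\phi\,E_2,\qquad LE_2=-\Omega\cos\phi\,E_1+N\sin\phi\,E_3,\qquad LE_3=-N\sin\phi\,E_2.
\]
Set $\alpha=N\sin\phi/\omega$ and $\beta=\Omega\cos\phi/\omega$, so that $\alpha^2+\beta^2=1$. The vectors
\begin{equation}\label{eigen}
\bb_0=\alpha E_1+\beta E_3,\qquad\bb_\pm=\tfrac1{\sqrt2}(-\beta E_1+\alpha E_3\pm iE_2)
\end{equation}
are orthonormal, and $L\bb_a=ia\omega\bb_a$ for $a\in\{0,+,-\}$, where $\pm$ is identified with $\pm1$. They depend on $(\Omega,N)$ only through $\mu$. Let $P_\mu^a$ be the Fourier multiplier with symbol $\bb_a\bb_a^*$. For finite $\mu$ we have $\bb_0=\xi_\mu/|\xi_\mu|$ with $\xi_\mu=(-\xi_2,\xi_1,0,\mu\xi_3)$, so $P_\mu^0=P_\mu$. Since $\bb_-(\xi)=\overline{\bb_+(-\xi)}$, we have $\overline{P_\mu^+f}=P_\mu^-\bar f$.

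For a solution $u$ we write
\[
w_a=P_\mu^au,\qquad z=w_0,\qquad w=u-z=2\re w_+.
\]
Then \eqref{main} becomes
\begin{equation}\label{modes}
\partial_tw_a=ia\omega(D)w_a-G_a,\qquad G_a=P_\mu^aB(u,u),\qquad\|G_a\|_{H^{s-1}}\le C\|u\|_{H^s}^2.
\end{equation}
The frequency $\omega$ lies between $\Omega$ and $N$. More precisely,
\begin{equation}\label{gmu}
\omega=N+(\Omega-N)g_\mu,\qquad g_\mu=\frac{(\Omega+N)\cos^2\phi}{\omega+N}\in[0,1],\qquad g_1=\frac{\xi_3^2}{|\xi|^2}.
\end{equation}
When $\sin\phi\cos\phi\ne0$, the symbols $\bb_a$ and $g_\mu$ are continuous in $\mu\in[0,\infty]$. If $\mu_k\to\nu$ and $f\in C([0,T];H^\sigma)$, dominated convergence and the compactness of $f([0,T])$ therefore give
\begin{equation}\label{strong}
P^a_{\mu_k}f\to P^a_\nu f\quad\text{and}\quad g_{\mu_k}(D)f\to g_\nu(D)f\qquad\text{in }C([0,T];H^\sigma).
\end{equation}

\subsubsection{Two cancellations}

Let $M^{-1}\le\mu\le M$. The operator $\mathcal R=\nabla_\mu\Delta_\mu^{-1}\nabla\cdot$ has norm at most $M$ on every $H^\sigma$, and $P_\mu\mathcal R=\mathcal R$. Suppose that $f=P_\mu f\in H^s$, and write $f_H=(f_1,f_2)$. Then $f_3=0$, $\nabla_H\cdot f_H=0$ and $\mu\partial_3f_H=\nabla_H^\perp f_4$. In particular $\partial_3f_H\cdot\nabla_Hf_4=0$, and we obtain
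\begin{equation}\label{QGid}
\nabla_\mu\cdot B(f,f)=\ul f\cdot\nabla(\nabla_\mu\cdot f),\qquad P_\mu B(f,f)=\mathcal R\big(\ul f\,\nabla_\mu\cdot f\big).
\end{equation}
This is the usual equivalence of \eqref{QG} and \eqref{LS}. The second cancellation shows that the term $B(W,u^\mu)$ in \eqref{eqW} loses no derivative.

\begin{lemma}\label{lemnull}
Let $M^{-1}\le\mu\le M$ and $g=P_\mu g$. Then, for $\sigma\in\{0,s\}$,
\[
\|P_\mu^+B(f,g)\|_{H^\sigma}\le C(s,M)\|f\|_{H^s}\|g\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
The vector $\hat g(\eta)$ is a multiple of $\bb_0(\eta)$, and $\bb_+(\xi)$ is orthogonal to $\bb_0(\xi)$. Also
\[
|\bb_0(\xi)-\bb_0(\eta)|\le2\frac{|\xi_\mu-\eta_\mu|}{|\eta_\mu|}\le2M\frac{|\xi-\eta|}{|\eta|}.
\]
Hence $|\bb_+(\xi)^*\hat g(\eta)|\le\min\{1,2M|\xi-\eta|/|\eta|\}\,|\hat g(\eta)|$. The Fourier transform of $P_\mu^+B(f,g)$ is thus bounded by
\[
C\int\min\{|\xi-\eta|,|\eta|\}\,|\hat f(\xi-\eta)|\,|\hat g(\eta)|\,\ud\eta.
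\]
For $\sigma=0$, bound the minimum by $|\xi-\eta|$ and apply Young's inequality. For $\sigma=s$, apply it after using
$\langle\xi\rangle^s\min\{|\xi-\eta|,|\eta|\}\le C\big(\langle\xi-\eta\rangle^s|\eta|+|\xi-\eta|\langle\eta\rangle^s\big)$.
\end{proof}

\subsubsection{Decay of the wave part}

\begin{lemma}\label{lemdecay}
Assume \eqref{H}, with any $\mu\in[0,\infty]$. If $j\in\{0,1\}$, $s>j+5/2$ and $4\le q<\infty$, then
\begin{equation}\label{decay1}
\|w\|_{L^q(0,T_1;W^{j,\infty})}\le C(s,q,T,K)(1+\kappa)^{-1/q}.
\end{equation}
For every $s>5/2$ there is $\gamma=\gamma(s)>0$ such that
\begin{equation}\label{decay2}
\|w\|_{L^1(0,T_1;W^{1,\infty})}\le C(s,T,K)(1+\kappa)^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{modes},
\begin{equation}\label{duhamel}
w_+(t)=e^{it\omega(D)}P_\mu^+u_0-\int_0^te^{i(t-\tau)\omega(D)}G_+(\tau)\,\ud\tau.
\end{equation}
Applying Lemma~\ref{lemStr} with $\sigma=s-1-j>3/2$ to the derivatives of order at most $j$ gives \eqref{decay1}. Since $H^s\subset C^{1,\epsilon}$ for some $\epsilon>0$, we have $\|w\|_{W^{1,\infty}}\le C\|w\|_{L^\infty}^{4\gamma}\|w\|_{H^s}^{1-4\gamma}$ for some $\gamma\in(0,1/4)$. Then \eqref{decay2} follows from H\"older's inequality and \eqref{decay1} with $j=0$, $q=4$.
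\end{proof}

\section{Proof of Theorem~\ref{thmA}}

We begin with the slow part. The following estimate uses neither dispersion nor a non-resonance condition.

\begin{proposition}\label{propslow}
Assume \eqref{H}, $M^{-1}\le\mu\le M$ and $N\ge1$. Then
\[
\sup_{[0,T_1]}\|P_\mu u-u^\mu\|_{H^\sigma}\le C(s,M,T,K)\,N^{-1+\sigma/s},\qquad0\le\sigma\le s.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{propQG}, $u^\mu$ is bounded in $H^s$. By interpolation it suffices to treat $\sigma=0$.

Let $\zeta=\nabla\times v$, $\Theta=\theta+Nx_3$ and $D_t=\partial_t+v\cdot\nabla$. From \eqref{main},
\[
D_t(\zeta+\Omega e_3)=((\zeta+\Omega e_3)\cdot\nabla)v+N\nabla\Theta\times e_3,\qquad D_t\partial_i\Theta=-\partial_iv\cdot\nabla\Theta.
\]
Hence $D_t[(\zeta+\Omega e_3)\cdot\nabla\Theta]=0$, which is Ertel's theorem. The product rule is legitimate because $\zeta$ and $\nabla\theta$ belong to $C([0,T_1];H^{s-1})\cap C^1([0,T_1];L^2)$. Subtracting $\Omega N$ and dividing by $N$, we get
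\begin{equation}\label{ertel}
\partial_tQ+\nabla\cdot(vQ)=0,\qquad Q=Q_0+N^{-1}\nabla\cdot(\theta\zeta),\qquad Q_0=\nabla_\mu\cdot u=\nabla_\mu\cdot z.
\end{equation}
Since $\nabla\cdot(\theta\zeta)=\zeta\cdot\nabla\theta$, we have $\|Q\|_{H^{s-1}}\le C$ and $\|Q-Q_0\|_{H^{s-1}}\le C/N$. The operator $\nabla_\mu\cdot$ is injective on $P_\mu L^2$, so \eqref{ertel} is equivalent to
\begin{equation}\label{ertel2}
\partial_t\big(z+N^{-1}\mathcal R(\theta\zeta)\big)+\mathcal R(vQ)=0.
\end{equation}

Next, $w$ is almost the time derivative of a small field. Put $y=2\re\big[(i\omega(D))^{-1}w_+\big]$. From $\omega\ge N/M$ and \eqref{modes},
\[
\|y\|_{H^s}+\|\partial_ty-w\|_{H^{s-1}}\le C/N.
\]
Using $v=\ul z+\ul w$ and $\partial_tQ=-v\cdot\nabla Q$, we write
\[
vQ=\ul zQ_0+\partial_t(\ul yQ)+\Big[\ul z(Q-Q_0)+\ul y\,(v\cdot\nabla Q)+(\ul w-\partial_t\ul y)Q\Big].
\]
The bracket has $L^2$ norm at most $C/N$. By \eqref{QGid}, $\mathcal R(\ul zQ_0)=P_\mu B(z,z)$. With $\rho=\mathcal R(N^{-1}\theta\zeta+\ul yQ)$, equation \eqref{ertel2} becomes
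\[
\partial_t(z+\rho)+P_\mu B(z,z)=F,\qquad\|\rho\|_{H^1}+\|F\|_{L^2}\le C/N.
\]
The field $e=z+\rho-u^\mu$ satisfies $e=P_\mu e$, $e(0)=\rho(0)$, and
\[
\partial_te+P_\mu\big[B(z,e-\rho)+B(e-\rho,u^\mu)\big]=F.
\]
Since $\langle B(z,e),e\rangle_{L^2}=0$, it follows that $\frac\ud{\ud t}\|e\|_{L^2}^2\le C\|e\|_{L^2}^2+CN^{-2}$. Gr\"onwall's inequality gives $\|e\|_{L^2}\le C/N$, and hence $\|z-u^\mu\|_{L^2}\le C/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $2/3\le\mu\le3/2$ and $N\ge1$. In Steps 1 and 2 we assume \eqref{H}, and constants depend only on $s,T,K$.

\medskip\noindent\textbf{Step 1. Removal of the non-resonant interactions}

\noindent Let $\mathcal I$ consist of the seven pairs $(a,b)\in\{0,+,-\}^2$ other than $(0,+)$ and $(+,0)$. Set
\[
\Phi_{ab}(\xi,\eta)=a\omega(\xi-\eta)+b\omega(\eta)-\omega(\xi).
\]
With $m=\min\{\Omega,N\}\ge2N/3$, we have $m\le\omega\le3m/2$. Thus $\Phi_{++}\ge m/2$, both $\Phi_{+-}$ and $\Phi_{-+}$ are at most $-m/2$, and $\Phi_{ab}\le-m$ for $a,b\in\{0,-\}$. So $|\Phi_{ab}|\ge N/3$ on $\mathcal I$. For these pairs define
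\[
\widehat{B_{ab}(f,g)}(\xi)=\frac1{(2\pi)^3}\int\frac{\big(\hat{\ul f}(\xi-\eta)\cdot i\eta\big)\hat g(\eta)}{i\Phi_{ab}(\xi,\eta)}\,\ud\eta.
\]
Taking absolute values under the integral gives
\begin{equation}\label{Bab}
\|B_{ab}(f,g)\|_{H^\sigma}\le CN^{-1}\|f\|_{H^{s-1}}\|g\|_{H^{\sigma+1}},\qquad\sigma\in\{0,s-1\}.
\end{equation}
By \eqref{modes},
\[
(\partial_t-i\omega(D))B_{ab}(w_a,w_b)=B(w_a,w_b)-B_{ab}(G_a,w_b)-B_{ab}(w_a,G_b).
\]
The last two terms are $O(N^{-1})$ in $L^2$, by \eqref{Bab} with $\sigma=0$. Let $\rho=P_\mu^+\sum_{\mathcal I}B_{ab}(w_a,w_b)$. Since $B(u,u)$ is the sum of $B(w_a,w_b)$ over all nine pairs, we obtain
\begin{equation}\label{nf}
(\partial_t-i\omega(D))(w_++\rho)+P_\mu^+\big[B(z,w_+)+B(w_+,z)\big]=F,\qquad\|\rho\|_{H^1}+\|F\|_{L^2}\le C/N.
\end{equation}

\medskip\noindent\textbf{Step 2. Energy estimate for the wave error}

\noindent Put $e=w_++\rho-W$. Then $e=P_\mu^+e$ and $e(0)=\rho(0)$. Subtracting \eqref{eqW} from \eqref{nf} gives
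\begin{multline*}
(\partial_t-i\omega(D))e+P_\mu^+\big[B(u^\mu,e-\rho)+B(e-\rho,u^\mu)\big]\\
=F-P_\mu^+B(z-u^\mu,w_+)-P_\mu^+B(w_+,z-u^\mu).
\end{multline*}
Each of the last two terms has $L^2$ norm at most $C\|w_+\|_{H^s}\|z-u^\mu\|_{L^2}$. For the first this follows from the Sobolev embedding, and for the second from Lemma~\ref{lemnull} with $\sigma=0$. By Proposition~\ref{propslow}, the right-hand side is $O(N^{-1})$ in $L^2$. As $\re\langle i\omega(D)e,e\rangle_{L^2}=\re\langle B(u^\mu,e),e\rangle_{L^2}=0$, we get $\frac\ud{\ud t}\|e\|_{L^2}^2\le C\|e\|_{L^2}^2+CN^{-2}$. Therefore $\|w_+-W\|_{L^2}\le C/N$. Together with Proposition~\ref{propslow}, this yields
\begin{equation}\label{L2app}
\sup_{[0,T_1]}\|u-u_{\rm app}\|_{L^2}\le C(s,T,K)N^{-1},\qquad u_{\rm app}=u^\mu+2\re W.
\end{equation}

\medskip\noindent\textbf{Step 3. Existence on $[0,T]$}

\noindent By Proposition~\ref{propQG} and Lemma~\ref{lemW}, there is $K_1=K_1(s,T,K_0)$ such that
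\[
\|u_{\rm app}\|_{H^s}+\|\nabla u_{\rm app}\|_{L^\infty}\le K_1\quad\text{on }[0,T].
\]
This constant does not depend on $K$. Choose $\Gamma=T(K_1+1)$ and $K=2K_0e^{C_s\Gamma}$. Under \eqref{H}, interpolation of \eqref{L2app} with the $H^s$ bounds gives \eqref{expansion} on $[0,T_1]$. Taking $\sigma\in(5/2,s)$, we find $R=R(s,T,K_0)$ such that $\|\nabla u\|_{L^\infty}\le K_1+1$ on $[0,T_1]$ whenever $N\ge R$. Lemma~\ref{lemcont} now proves (i).

\medskip\noindent\textbf{Step 4. The envelope equation}

\noindent In the setting of (ii) we have $\mu_k\to1$. By Lemma~\ref{lemstab}, $u^{\mu_k}\to u^1$ in $C([0,T];H^\sigma)$ for $\sigma<s$. Define
\begin{align*}
\mathcal L_kf&=-i(\Omega_k-N_k)g_{\mu_k}(D)f+B(u^{\mu_k},f)+B(f,u^{\mu_k}),\\
\mathcal Lf&=-i\delta g_1(D)f+B(u^1,f)+B(f,u^1).
\end{align*}
By \eqref{gmu}, $A_k=e^{-iN_kt}W_k$ solves $\partial_tA_k+P_{\mu_k}^+\mathcal L_kA_k=0$, while $\partial_tA+P_1^+\mathcal LA=0$. Hence $e_k=A_k-P_{\mu_k}^+A$ lies in the range of $P^+_{\mu_k}$ and satisfies
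\[
\partial_te_k+P_{\mu_k}^+\mathcal L_ke_k=P_{\mu_k}^+\big(P_1^+\mathcal LA-\mathcal L_kP_{\mu_k}^+A\big),\qquad e_k(0)=P_{\mu_k}^+(u_0-P_1^+u_0).
\]
Since $A\in C([0,T];H^1)$, \eqref{strong} shows that $\mathcal L_kP_{\mu_k}^+A\to\mathcal LA$ in $C([0,T];L^2)$. By \eqref{strong} again, the right-hand side tends to zero in that space and $e_k(0)\to0$ in $L^2$. Moreover $|\re\langle\mathcal L_ke_k,e_k\rangle_{L^2}|\le C\|e_k\|_{L^2}^2$. Gr\"onwall's inequality gives $A_k\to A$ in $C([0,T];L^2)$. Then \eqref{envelope} follows from \eqref{expansion} and interpolation.

Finally, the ranges of $P_1$, $P_1^+$ and $P_1^-$ are mutually orthogonal. Therefore
\[
\|u^1+2\re(e^{iN_kt}A)\|_{L^2}^2=\|P_1u_0\|_{L^2}^2+2\|A(t)\|_{L^2}^2.
\]
By \eqref{envelope} and the conservation of $\|u^{(k)}\|_{L^2}$, the left-hand side tends to $\|u_0\|_{L^2}^2$. This proves the energy identity in (ii).
\end{proof}

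\section{Proofs of Theorem~\ref{thmB} and Corollary~\ref{corB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Every subsequence has a further subsequence of one of the two types
\[
\text{(I)}\quad\Omega_k-N_k\to\delta\in\R,\qquad\qquad\text{(II)}\quad\kappa_k\to\infty.
\]
For type (I), necessarily $N_k\to\infty$ and $\nu=1$. Set $V_k=e^{iN_kt}A$ for type (I), and $V_k=e^{it\omega_k(D)}P_\nu^+u_0$ for type (II). In both cases $V_k=P^+_\nu V_k$. By Theorem~\ref{thmA}(ii) or by unitarity,
\begin{equation}\label{Vnorm}
\|2\re V_k(t)\|_{L^2}=\|u_0-P_\nu u_0\|_{L^2}.
\end{equation}
We claim that, for either type, $u^{(k)}$ exists on $[0,T]$ for large $k$, is bounded there in $H^s$, and satisfies
\begin{equation}\label{profile}
\sup_{[0,T]}\|u^{(k)}-u^\nu-2\re V_k\|_{H^\sigma}\to0,\qquad\sigma<s.
\end{equation}
Part (i) follows from the claim and \eqref{Vnorm}, by the subsequence principle. For type (I) the claim is Theorem~\ref{thmA}. Steps 1 and 2 prove it for type (II).

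\medskip\noindent\textbf{Step 1. Existence for sequences of type (II)}

\noindent By Proposition~\ref{propQG}, $\Gamma=1+\int_0^T\|\nabla u^\nu\|_{L^\infty}\ud t$ is finite. Take $K$ as in Lemma~\ref{lemcont} with $K_0=1+\|u_0\|_{H^s}$. Let $T_k$ be the largest time $T_1$ for which $u^{(k)}$ satisfies \eqref{H}. By \eqref{decay2},
\[
\|u^{(k)}-P_{\mu_k}u^{(k)}\|_{L^1(0,T_k;W^{1,\infty})}\to0.
\]
Lemma~\ref{lemstab} with $f_k=u^{(k)}$ then gives $\sup_{[0,T_k]}\|P_{\mu_k}u^{(k)}-u^\nu\|_{H^\sigma}\to0$ for $\sigma<s$. Consequently
\begin{equation}\label{L1conv}
\|u^{(k)}-u^\nu\|_{L^1(0,T_k;W^{1,\infty})}\to0.
\end{equation}
For large $k$ we thus have $\int_0^{T_k}\|\nabla u^{(k)}\|_{L^\infty}\ud t\le\Gamma$, and $T_k=T$ by Lemma~\ref{lemcont}.

\medskip\noindent\textbf{Step 2. The waves are asymptotically free}

\noindent Let $F=B(u^\nu,u^\nu)\in C^1([0,T];L^2)$. By \eqref{L1conv},
\[
B(u^{(k)},u^{(k)})-F=B(u^{(k)},u^{(k)}-u^\nu)+B(u^{(k)}-u^\nu,u^\nu)\to0\quad\text{in }L^1(0,T;L^2).
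\]
A direct bound and an integration by parts in $\tau$ give
\[
\sup_{t\le T}\Big|\int_0^te^{-i\tau\omega_k(\xi)}\hat F(\tau,\xi)\,\ud\tau\Big|\le\min\Big\{T,\frac3{\omega_k(\xi)}\Big\}\Big(|\hat F(0,\xi)|+\int_0^T|\partial_t\hat F(\tau,\xi)|\,\ud\tau\Big).
\]
The last factor is in $L^2_\xi$. Also $\omega_k\ge\Lambda_k\min\{\sin\phi,|\cos\phi|\}\to\infty$ almost everywhere. By dominated convergence, the integral term in \eqref{duhamel} tends to zero in $C([0,T];L^2)$. Since $P^+_{\mu_k}u_0\to P_\nu^+u_0$, we obtain $P^+_{\mu_k}u^{(k)}-V_k\to0$ in that space. With Step 1 and interpolation, this proves \eqref{profile}.

\medskip\noindent\textbf{Step 3. Sufficiency of $\kappa_kt_k\to\infty$}

\noindent Assume (a). As $t_k\le T$, the whole sequence is of type (II). By Lemma~\ref{lemdisp},
\[
\|e^{it_k\omega_k(D)}f\|_{W^{1,\infty}}\to0
\]
whenever $\hat f\in C_c^\infty(\R^3\setminus\{0\})$. Such $f$ are dense in $H^s$, and the operators are uniformly bounded from $H^s$ to $W^{1,\infty}$. So the limit holds for $f=P_\nu^+u_0$. Now \eqref{profile} with $\sigma>5/2$ gives (b). Clearly (b) implies (c).

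\medskip\noindent\textbf{Step 4. Necessity of $\kappa_kt_k\to\infty$}

\noindent Suppose that (a) fails. We can select a subsequence, of type (I) or (II), along which
\[
t_k\to t_*,\qquad(\Omega_k-N_k)t_k\to d\in\R,\qquad e^{iN_kt_k}\to e^{i\varphi}.
\]
For type (I), $V_k(t_k)\to e^{i\varphi}A(t_*)$ in $L^2$. For type (II), \eqref{gmu} and dominated convergence give $V_k(t_k)\to e^{i\varphi}e^{idg_\nu(D)}P_\nu^+u_0$ in $L^2$. By \eqref{profile} and \eqref{Vnorm}, $u^{(k)}(t_k)-u^\nu(t_k)$ converges in $L^2$ along this subsequence, and the limit has norm $\|u_0-P_\nu u_0\|_{L^2}>0$. Hence (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Suppose that $\kappa_k\to\infty$. Apply Theorem~\ref{thmB}(ii) at times $t_k\in[\tau,T]$ where $\|u^{(k)}-u^\nu\|_{W^{1,\infty}}$ is maximal. This gives uniform convergence on $[\tau,T]$. Convergence in $L^q(0,T;W^{1,\infty})$ follows from the uniform $H^s$ bound.

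Suppose that $\kappa_k$ is bounded. If \eqref{nonconv} were false, some subsequence and times $t_k\in[0,T]$ would satisfy (c) but not (a), which is impossible.

Finally, if $\kappa_k\not\to\infty$, then \eqref{nonconv} applies to a subsequence on which $\kappa_k$ is bounded. This rules out the convergence in \eqref{iff}.
\end{proof}

\section{Proofs of Theorem~\ref{thmC} and Corollary~\ref{corC}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We take $R\ge1$, so that $1+\kappa\le(M+1)N$. The number $R$ will be increased finitely many times.

\medskip\noindent\textbf{Step 1. Existence and the upper bound}

\noindent If $2/3\le\mu\le3/2$, Theorem~\ref{thmA} gives existence on $[0,T]$ with a uniform $H^s$ bound. Otherwise $\kappa\ge N/3$. By Proposition~\ref{propQG} we can choose $\Gamma=\Gamma(s,M,T,K_0)\ge1+\int_0^T\|\nabla u^\mu\|_{L^\infty}\ud t$. Take $K$ as in Lemma~\ref{lemcont}. Under \eqref{H}, Proposition~\ref{propslow} and \eqref{decay2} give $\|\nabla(u-u^\mu)\|_{L^1(0,T_1;L^\infty)}\le1$ when $R$ is large. So Lemma~\ref{lemcont} gives existence and a uniform bound in this case too.

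Since $5s/7>j+3/2$, Proposition~\ref{propslow} with $\sigma=5s/7$ yields
\begin{equation}\label{slowinfty}
\sup_{[0,T]}\|z-u^\mu\|_{W^{j,\infty}}\le CN^{-2/7}\le CN^{-1/28}(1+\kappa)^{-1/4}.
\end{equation}
Adding \eqref{decay1} proves (i) for $q\ge4$. The case $q<4$ follows by H\"older's inequality.

\medskip\noindent\textbf{Step 2. The lower bound for a given datum}

\noindent For $\tau>0$ and $0<\epsilon\le1$, let $E(\tau,\epsilon)=\{t\in[0,\tau]:Nt\in[0,\epsilon]+2\pi\mathbb Z\}$. This set occupies the initial fraction $\epsilon/2\pi$ of each period, so
\begin{equation}\label{measure}
|E(\tau,\epsilon)|\ge\epsilon\tau/2\pi.
\end{equation}
By \eqref{modes} and $|\omega-N|\le\kappa$, we have $\|\partial_t(e^{-iNt}w_+)\|_{H^{s-1}}\le C(1+\kappa)$. Therefore
\[
\|w(t)-w(0)\|_{L^\infty}\le C_1\big(|e^{iNt}-1|+(1+\kappa)t\big).
\]
Choose $\epsilon=\min\{1,T,\lambda/(4C_1)\}$ and $\tau=\epsilon/(1+\kappa)$. Since $\|w(0)\|_{L^\infty}\ge\lambda$, we have $\|w(t)\|_{L^\infty}\ge\lambda/2$ on $E(\tau,\epsilon)$. By \eqref{slowinfty}, $\|u(t)-u^\mu(t)\|_{L^\infty}\ge\lambda/4$ on this set when $R$ is large. Now \eqref{measure} gives (ii).

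\medskip\noindent\textbf{Step 3. A slowly dispersing datum}

\noindent We use a Knapp-type example near the plane $\xi_3=0$, where $\nabla\omega$ vanishes. The corresponding restriction on linear Strichartz exponents is known; see \cite{GT}. Let
\[
\ell=\big(2(1+T)(1+M)(1+\kappa)\big)^{-1/2},\qquad S=[1,2]\times[0,1]\times[0,\ell],\qquad\hat f=\ell^{-1/2}\mathbf 1_S\bb_+.
\]
Then $\|f\|_{H^s}\le C(s)$. Take $u_0=2\epsilon\re f$ with a new small parameter $\epsilon>0$. Then $P_\mu^+u_0=\epsilon f$ and $P_\mu u_0=0$, so $u^\mu=0$.

For $\xi\in S$ and $t\le T$, \eqref{gmu} gives $t|\omega-N|\le T\kappa(1+M)\ell^2\le1/2$. Thus $\cos(t\omega)\ge\cos1$ on $S$ for $t\in E(T,1/2)$. By \eqref{eigen}, the fourth component of $\bb_+$ is $\alpha/\sqrt2$, and $\alpha\ge(1+M^2)^{-1/2}$ on $S$. Evaluating the fourth component at $x=0$ and using \eqref{measure}, we find
\[
\|2\re e^{it\omega(D)}P_\mu^+u_0\|_{L^1(0,T;L^\infty)}\ge c\epsilon\ell^{1/2}\ge c_1\epsilon(1+\kappa)^{-1/4}.
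\]
If $\epsilon$ is small in terms of $s,T,K_0$, then $\|u_0\|_{H^s}\le K_0$, and \eqref{energy} with a continuity argument gives $\sup_{[0,T]}\|u\|_{H^s}\le C\epsilon$. By Lemma~\ref{lemStr} with $q=4$, the integral term in \eqref{duhamel} has norm at most $C\epsilon^2(1+\kappa)^{-1/4}$ in $L^1(0,T;L^\infty)$. With \eqref{slowinfty}, we conclude that
\[
\|u-u^\mu\|_{L^1(0,T;L^\infty)}\ge\big(c_1\epsilon-C\epsilon^2-CN^{-1/28}\big)(1+\kappa)^{-1/4}.
\]
Fix $\epsilon$ small and then $R$ large. H\"older's inequality gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $\lambda=\frac12\|u_0-P_1u_0\|_{L^\infty}$. By \eqref{strong}, $\|u_0-P_\mu u_0\|_{L^\infty}\ge\lambda$ for $\mu$ near $1$. For such $\mu$ and $N\ge R$, Theorem~\ref{thmC}(i)--(ii) with $j=1$ shows that $\Lambda\|u-u^\mu\|^q_{L^q(0,T;W^{1,\infty})}$ is uniformly comparable to $N/(1+N|1-\mu|)$. This expression increases to $|1-\mu|^{-1}$ as $N\to\infty$.
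\end{proof}

\appendix
\section{Appendix}

\subsection{Global solutions of the limit system}

For $0<\mu<\infty$ the next result is known \cite{BB,JKL}. For $\mu=0$ and integer regularity, see \cite{Tak19}. We include a proof for all real $s>5/2$.

\begin{proposition}\label{propQG}
For every $\mu\in[0,\infty]$ and $T>0$, problem \eqref{LS} has a unique solution $u^\mu=P_\mu u^\mu\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$. If $M^{-1}\le\mu\le M$ and $\|u_0\|_{H^s}\le K_0$, then $\sup_{[0,T]}\|u^\mu\|_{H^s}\le C(s,M,T,K_0)$.
\end{proposition}

\begin{proof}
It suffices to bound the local solution for $t\le T$. For $\mu=\infty$ it is the stationary field $(0,0,0,\theta_0)$.

Let $M^{-1}\le\mu\le M$. By \eqref{QGid}, $Q_0=\nabla_\mu\cdot u^\mu$ is transported by a Lipschitz velocity, so its $L^\infty$ norm is conserved. We have $\nabla u^\mu=\nabla\nabla_\mu\Delta_\mu^{-1}Q_0$. The symbol here is homogeneous of degree zero and smooth away from the origin, uniformly in $\mu$. A dyadic decomposition gives, for every integer $J\ge1$,
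\[
\|\nabla u^\mu\|_{L^\infty}\le C\big(\|u^\mu\|_{L^2}+J\|Q_0\|_{L^\infty}+2^{-J(s-5/2)}\|u^\mu\|_{H^s}\big).
\]
Optimizing in $J$ yields $\|\nabla u^\mu\|_{L^\infty}\le C(s,M,K_0)\log(e+\|u^\mu\|_{H^s})$. Then \eqref{energy} and Gr\"onwall's inequality give the bound.

Let $\mu=0$. Then $u^0=(V,0,0)$ and $\partial_tV+\mathbb P_H(V\cdot\nabla_HV)=0$, where $\mathbb P_H$ is the Leray projection in $(x_1,x_2)$. Put $r=s-1/2>2$. By the trace theorem, each $V(t,\cdot,x_3)$ is an $H^r(\R^2)$ solution of the Euler equation, and
\begin{equation}\label{trace}
\sup_{x_3}\big(\|V(0,\cdot,x_3)\|_{H^r(\R^2)}+\|\partial_3V(0,\cdot,x_3)\|_{H^{r-1}(\R^2)}\big)\le C\|u_0\|_{H^s}.
\end{equation}
The preceding argument, in two dimensions and with the vorticity in place of $Q_0$, bounds $\|V(t,\cdot,x_3)\|_{H^r}$ uniformly in $x_3$ and $t\le T$. In particular $\nabla_HV$ is bounded.

To bound $\partial_3V$, fix $x_3$ and $h\ne0$. Set $V^h=V(t,\cdot,x_3+h)$ and $Y=(V^h-V)/h$. Then
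\[
\partial_tY+\mathbb P_H(V^h\cdot\nabla_HY+Y\cdot\nabla_HV)=0.
\]
Considering the cases $|\eta|\le2|\xi-\eta|$ and $|\eta|>2|\xi-\eta|$ separately, one checks that
\[
\big|\langle\xi\rangle^{r-1}-\langle\eta\rangle^{r-1}\big|\,|\eta|\le C\big(\langle\xi-\eta\rangle^r+|\xi-\eta|\langle\eta\rangle^{r-1}\big).
\]
As $r-1>1$, Young's inequality gives $\|[\langle D\rangle^{r-1},V^h\cdot\nabla_H]Y\|_{L^2}\le C\|V^h\|_{H^r}\|Y\|_{H^{r-1}}$. Also $H^{r-1}(\R^2)$ is an algebra contained in $L^\infty$. Hence $\frac\ud{\ud t}\|Y\|_{H^{r-1}}^2\le C\|Y\|_{H^{r-1}}^2$, uniformly in $x_3$ and $h$. By \eqref{trace}, $Y$ is uniformly bounded in $L^\infty$, and so is $\partial_3V$. Now \eqref{energy} bounds $\|u^0\|_{H^s(\R^3)}$.
\end{proof}

\subsection{Stability and continuity in $\mu$}

\begin{lemma}\label{lemstab}
Let $\mu_k\to\nu\in[0,\infty]$ and $T_k\le T$. Let $f_k\in C([0,T_k];H^s)$ be real and uniformly bounded in $H^s$, with $\nabla\cdot\ul{f_k}=0$. Suppose that $z_k=P_{\mu_k}f_k$ satisfies
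\[
\partial_tz_k+P_{\mu_k}B(f_k,f_k)=0,\qquad z_k(0)=P_{\mu_k}u_0,\qquad\|f_k-z_k\|_{L^1(0,T_k;W^{1,\infty})}\to0.
\]
Then $\sup_{[0,T_k]}\|z_k-u^\nu\|_{H^\sigma}\to0$ for every $\sigma<s$. In particular, if $0<\nu<\infty$, then $u^{\mu_k}\to u^\nu$ in $C([0,T];H^\sigma)$.
\end{lemma}

\begin{proof}
Write $f_k-u^\nu=e_k+h_k$, where
\[
e_k=z_k-P_{\mu_k}u^\nu,\qquad h_k=f_k-z_k+(P_{\mu_k}-P_\nu)u^\nu.
\]
Then $e_k=P_{\mu_k}e_k$ and
\[
\partial_te_k+P_{\mu_k}\big[B(f_k,e_k+h_k)+B(e_k+h_k,u^\nu)\big]=P_{\mu_k}(P_\nu-P_{\mu_k})B(u^\nu,u^\nu)=:F_k.
\]
By \eqref{strong} and the hypothesis, $e_k(0)\to0$ in $L^2$, $F_k\to0$ in $C([0,T];L^2)$, and $\|h_k\|_{L^1(0,T_k;W^{1,\infty})}\to0$. Since $\langle B(f_k,e_k),e_k\rangle_{L^2}=0$,
\[
\frac\ud{\ud t}\|e_k\|_{L^2}^2\le C\|e_k\|_{L^2}\big(\|e_k\|_{L^2}+\|h_k\|_{W^{1,\infty}}+\|F_k\|_{L^2}\big).
\]
Gr\"onwall's inequality and \eqref{strong} give the claim for $\sigma=0$, and interpolation gives it for $\sigma<s$. For the last assertion take $f_k=u^{\mu_k}$ and use Proposition~\ref{propQG}.
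\end{proof}

\subsection{Strichartz estimates uniform in $(\Omega,N)$}

The following lemma should be compared with the two-dimensional estimate in \cite[Section 2]{DMX}.

\begin{lemma}\label{lemdisp}
For $\chi\in C_c^\infty(0,\infty)$ there is $C_\chi$, independent of $\Omega,N,t,x$, such that
\[
\Big|\int_{\R^3}e^{ix\cdot\xi+it\omega(\xi)}\chi(|\xi|)\,\ud\xi\Big|\le C_\chi(1+\kappa|t|)^{-1/2}.
\]
Consequently $\|e^{it\omega(D)}\chi(|D|)f\|_{L^\infty}\le C_\chi(1+\kappa|t|)^{-1/2}\|f\|_{L^1}$.
\end{lemma}

\begin{proof}
We may assume $\kappa|t|\ge1$. We have $\omega=h(\cos\phi)$, where $h(r)=\sqrt{N^2+(\Omega^2-N^2)r^2}\le\Omega+N$. For $0<|r|<1$,
\[
|h'(r)|=\frac{|\Omega^2-N^2|\,|r|}{h(r)}\ge\kappa|r|,\qquad h''(r)=\frac{N^2(\Omega^2-N^2)}{h(r)^3}.
\]
So $h'$ is monotone on each side of $0$. On any interval contained in $\{\epsilon\le|r|<1\}$, one integration by parts bounds $|\int e^{ith}\ud r|$ by $C/(\kappa|t|\epsilon)$. The set $\{|r|<\epsilon\}$ contributes at most $2\epsilon$. Choosing $\epsilon=(\kappa|t|)^{-1/2}$, we see that
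\[
J(\phi)=\int_{\cos\phi}^1e^{ith(r)}\,\ud r\qquad\text{satisfies}\qquad\sup_{[0,\pi]}|J|\le C(\kappa|t|)^{-1/2}.
\]
Let $\Psi(y)=\int_0^\infty e^{i\varrho y}\chi(\varrho)\varrho^2\ud\varrho$, a Schwartz function, and let $n(\phi,\vartheta)=\xi/|\xi|$. In polar coordinates the integral to be estimated is
\[
\int_0^{2\pi}\int_0^\pi J'(\phi)\,\Psi(x\cdot n(\phi,\vartheta))\,\ud\phi\,\ud\vartheta.
\]
For fixed $\vartheta$, the function $x\cdot n$ is a linear combination of $\cos\phi$ and $\sin\phi$. It has at most two intervals of monotonicity in $[0,\pi]$. The total variation of $\Psi(x\cdot n)$ in $\phi$ is therefore at most $2\|\Psi'\|_{L^1}$, whatever $x$ is. Integration by parts bounds the inner integral by $(\|\Psi\|_{L^\infty}+2\|\Psi'\|_{L^1})\sup|J|$.
\end{proof}

\begin{lemma}\label{lemStr}
Let $4\le q<\infty$, $\sigma>3/2$ and $T_1\le T$. With $C=C(q,\sigma,T)$,
\[
\Big\|e^{it\omega(D)}f+\int_0^te^{i(t-\tau)\omega(D)}F(\tau)\,\ud\tau\Big\|_{L^q(0,T_1;L^\infty)}\le C(1+\kappa)^{-1/q}\big(\|f\|_{H^\sigma}+\|F\|_{L^1(0,T_1;H^\sigma)}\big).
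\]
\end{lemma}

\begin{proof}
By Minkowski's inequality we may take $F=0$. By the Sobolev embedding we may take $\kappa\ge1$. Let $\chi\in C_c^\infty(0,\infty)$ be real and equal to $1$ on $[1/2,2]$, and put $\mathcal Sf=e^{it\omega(D)}\chi(|D|)f$. Since $2/q\le1/2$, Lemma~\ref{lemdisp} applied to $\chi^2$ gives
\[
\|\mathcal S\mathcal S^*G(t)\|_{L^\infty}\le C\kappa^{-2/q}\int_\R|t-\tau|^{-2/q}\|G(\tau)\|_{L^1}\,\ud\tau.
\]
The Hardy--Littlewood--Sobolev inequality and duality yield $\|\mathcal Sf\|_{L^q(\R;L^\infty)}\le C\kappa^{-1/q}\|f\|_{L^2}$. Let $f=\sum_{l\in\mathbb Z}f_l$ be the Littlewood--Paley decomposition. As $\omega$ is homogeneous of degree zero, scaling in $x$ gives
\[
\|e^{it\omega(D)}f\|_{L^q(\R;L^\infty)}\le C\kappa^{-1/q}\sum_l2^{3l/2}\|f_l\|_{L^2}\le C\kappa^{-1/q}\|f\|_{H^\sigma}.\qedhere
\]
\end{proof}

\subsection{The linear wave system}

\begin{lemma}\label{lemW}
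Let $M^{-1}\le\mu\le M$, let $U=P_\mu U\in C([0,T];H^s)$ be real, and let $m(\xi)$ be a bounded real scalar symbol. For $W_0=P_\mu^+W_0\in H^s$, the problem
\[
\partial_tW-im(D)W+P_\mu^+[B(U,W)+B(W,U)]=0,\qquad W(0)=W_0,
\]
has a unique solution $W=P_\mu^+W\in L^\infty(0,T;H^s)\cap C^1([0,T];L^2)$. It is continuous in $H^\sigma$ for $\sigma<s$, and
\[
\|W(t)\|_{H^s}\le\|W_0\|_{H^s}\exp\Big(C(s,M)\int_0^t\|U\|_{H^s}\,\ud\tau\Big).
\]
In particular, the bound does not depend on $m$.
\end{lemma}

\begin{proof}
Apply the projection $\mathbf 1_{\{|D|\le n\}}$ to the datum and to the bracket. This gives a linear ordinary differential equation in $\mathbf 1_{\{|D|\le n\}}P_\mu^+L^2$, with a solution $W_n$ on $[0,T]$. In the $H^s$ energy identity, the term $im(D)W_n$ contributes nothing. Using \eqref{KP} for $B(U,W_n)$ and Lemma~\ref{lemnull} with $\sigma=s$ for $B(W_n,U)$, we get
\[
\frac\ud{\ud t}\|W_n\|_{H^s}^2\le C(s,M)\|U\|_{H^s}\|W_n\|_{H^s}^2.
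\]
A weak-$*$ limit $W$ solves the problem and obeys the stated bound. The equation gives $\partial_tW\in L^\infty(0,T;H^{s-1})$. Hence $W\in C([0,T];H^\sigma)$ for $\sigma<s$, and then $W\in C^1([0,T];L^2)$. Uniqueness follows from the $L^2$ energy estimate.
\end{proof}

\end{document}
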